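\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}

\begin{document}
\pagestyle{plain}

\title{Composite Lucas atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lucas polynomials factor as $\{n\}=\prod_{d|n}P_d(s,t)$, where the $P_d$ are the Lucas atoms of Sagan and Tirrell. We ask how often an atom breaks up further when $s$ and $t$ are replaced by fixed integers. Algebraic identities force this for $n$ in certain arithmetic progressions, but little is known about the other indices. We prove two results for every nondegenerate Lucas sequence with coprime parameters. First, each residue class contains $\gg x\log\log x/\log x$ indices $n\le x$ for which $P_n(s,t)$ has at least two distinct primitive prime divisors. Second, the average number of such divisors, taken over the indices coprime to any given modulus, is bounded below by a constant greater than one. It follows that either a positive proportion of these atoms are composite, or their number of prime factors is unbounded. The proofs use the recently established extended Riemann hypothesis, together with linear forms in logarithms.
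\end{abstract}

\section{Introduction}
\label{intro}

The {\em Lucas polynomials} in the variables $s$ and $t$ start with $\{0\}=0$ and $\{1\}=1$, and continue by the rule $\{n\}=s\{n-1\}+t\{n-2\}$. Taking $(s,t)=(1,1)$ gives the Fibonacci numbers, and taking $(s,t)=(3,-2)$ gives the numbers $2^n-1$. Sagan and Tirrell~\cite{ST20} studied the factorization
\begin{equation}
\label{prod}
\{n\}=\prod_{d|n}P_d(s,t)
\end{equation}
into {\em Lucas atoms}. They showed that the atoms decide divisibility among products of Lucas polynomials just as primes do among integers. Here $P_1=1$. If $\al,\be$ are the roots of $X^2-sX-t$ and $\ga=\al/\be$, then for $n\ge2$
\begin{equation}
\label{atom}
P_n(s,t)=\be^{\phi(n)}\Phi_n(\ga)=\be^{\phi(n)}\prod_{d|n}(1-\ga^d)^{\mu(n/d)},
\end{equation}
where $\Phi_n$ is the $n$th cyclotomic polynomial.

The same paper began the study of the values of the atoms at integers, and their $p$-adic valuations were later described by Alecci, Miska, Murru, and Romeo~\cite{AMMR}. We will ask how far these values are from being prime. Call a pair $(s,t)$ {\em regular} if $s$ and $t$ are coprime nonzero integers and $\ga$ is not a root of unity. Put $\Delta=s^2+4t$. A prime $p$ is a {\em primitive divisor} of $P_n(s,t)$ if it divides $\{n\}$ but not $t\Delta\{1\}\cdots\{n-1\}$. Let
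$$
\om_n=\text{the number of distinct primitive divisors of $P_n(s,t)$.}
$$
Some atoms with $\om_n\ge2$ are listed in Table~\ref{tab}.

\begin{table}
$$
\begin{array}{c|l}
n & P_n(1,1)\\
\hline
19 & 37\cdot113\\
27 & 53\cdot109\\
31 & 557\cdot2417\\
37 & 73\cdot149\cdot2221
\end{array}
\qquad\qquad
\begin{array}{c|l}
n & P_n(3,-2)\\
\hline
11 & 23\cdot89\\
23 & 47\cdot178481\\
25 & 601\cdot1801\\
29 & 233\cdot1103\cdot2089
\end{array}
$$
\caption{Some composite Fibonacci and Mersenne atoms \label{tab}}
\end{table}

Bilu, Hanrot, and Voutier~\cite{BHV01} proved that $\om_n\ge1$ for all $n>30$. Schinzel~\cite{Sch62,Sch63} used two square identities for $\Phi_n$ to show that $\om_n\ge2$ along certain progressions, such as the large $n\equiv4\pmod 8$ in the case of $2^n-1$. For the remaining indices no algebraic factorization is available. Pomerance~\cite{Pom25} considered them for the numbers $\Phi_n(2)$, and obtained at least $x^\theta$ composite values with $n\le x$ for a constant $\theta<1$. Under the extended Riemann hypothesis, the work of Hooley~\cite{Hoo67} on primitive roots and its extensions by Lenstra~\cite{Len77} and Wagstaff~\cite{Wag82} give $\gg x/\log x$ indices $n\le x$ with a primitive divisor $kn+1$, for a suitable fixed $k$. No bounded set of multipliers $k$ can give a larger order of magnitude.

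We will let the multiplier grow with $x$. Our first result passes the bound $x/\log x$, and does so in every residue class.

\begin{thm}
\label{count}
Let $(s,t)$ be regular and let $c,m$ be integers with $m\ge1$. There is a constant $\kappa>0$ such that, for all large $x$,
$$
\#\{n\le x \mid n\equiv c\ (\mathrm{mod}\ m),\ \om_n\ge2\}\ge\kappa\,\frac{x\log\log x}{\log x}.
$$
\end{thm}

The second result shows that the extra prime factors are numerous enough to change the mean value of $\om_n$. Since $m$ is arbitrary, this remains true after progressions like the one above have been discarded.

\begin{thm}
\label{average}
Let $(s,t)$ be regular and let $m\ge1$. There is a constant $\kappa>0$ such that, for all large $x$,
$$
\sum_{\substack{n\le x\\ \gcd(n,m)=1}}\om_n\ \ge\ (1+\kappa)\,\frac{\phi(m)}{m}\,x.
$$
\end{thm}

\begin{cor}
\label{either}
Let $(s,t)$ be regular and consider the indices $n$ coprime to a given $m$. Either those with $\om_n\ge2$ have positive lower density, or $\om_n$ is unbounded on these indices.
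\end{cor}

These results fall short of what is expected. Almost all atoms should be composite, and both alternatives in the corollary should hold. We prove neither statement, and we say nothing about prime indices.

Both theorems rest on the Riemann hypothesis for Dedekind zeta functions, which was established very recently. We quote it from the preprint of Liu~\cite[Theorem 1.1]{Liu26}, which builds on work of OpenAI. A reader who prefers not to rely on that work may regard our theorems as conditional on this one hypothesis.

The next section collects the facts we need about primitive divisors. In Section~\ref{kummer} we count the indices $n$ for which $kn+1$ is a prime dividing $\{n\}$, uniformly in $k$, by Hooley's method. Theorem~\ref{count} is proved in Section~\ref{two}. Section~\ref{powers} shows that an atom is rarely a power of a small prime, and this is used in Section~\ref{mean} to prove Theorem~\ref{average}. The last section contains comments and open problems.

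\section{Primitive divisors}
\label{prim}

From now on the regular pair $(s,t)$ and the integers $c,m$ are fixed, and all implied constants may depend on them. We write $P_n$ for the integer $P_n(s,t)$ and put $F=\bbQ(\al)$. The letters $p$ and $\ell$ always denote primes. Note that $\Delta\ne0$, and that $\{n\}=(\al^n-\be^n)/(\al-\be)$ is nonzero for $n\ge1$.

Suppose $p\nmid t\Delta$ and let $\fp$ be a prime of $F$ above $p$. Then $\al$, $\be$, and $\al-\be$ are units at $\fp$. The {\em rank of apparition}, $z(p)$, is the multiplicative order of $\ga$ modulo $\fp$.

\begin{lem}
\label{rank}
Let $p\nmid t\Delta$ and $n\ge2$.
\begin{enumerate}
\item[(a)] We have $p\mid\{n\}$ if and only if $z(p)\mid n$.
\item[(b)] The prime $p$ is a primitive divisor of $P_n$ if and only if $z(p)=n$, and in this case $p\mid P_n$.
\item[(c)] If $p\mid P_n$ and $p\nmid n$, then $z(p)=n$.
\end{enumerate}
\end{lem}
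\begin{proof}
Part (a) holds because $\{n\}$ equals $\ga^n-1$ times a unit at $\fp$. In particular, $z(p)$ does not depend on the choice of $\fp$. Part (b) follows from (a) and~\eqref{prod}. For (c), equation~\eqref{atom} shows that $\ga$ is a root of $\Phi_n$ modulo $\fp$. When the characteristic does not divide $n$, such a root has order $n$.
\end{proof}

We will need two results of Stewart~\cite[Section 2 and Theorem 1.1]{Ste13}.

\begin{thm}[Stewart]
\label{stewart}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] Every prime factor of $P_n$ is congruent to $\pm1$ modulo $n$, except possibly for one prime which divides $n$ and occurs to the first power.
\item[(b)] Some prime factor of $P_n$ exceeds $n\exp\bigl(\log n/(104\log\log n)\bigr)$.
\end{enumerate}
\end{thm}

By Lemma~\ref{rank} (c), the prime in (b) is primitive when $n$ is large. For the same reason, $P_n$ is then a product of powers of its primitive divisors and a positive or negative divisor of $n$.

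\section{Kummer fields}
\label{kummer}

In this section we assume that $m$ is even. This will cost nothing later, since the class of $c$ modulo $2m$ is contained in its class modulo $m$.

Let $\bbQ^{\rm ab}$ be the field generated by all roots of unity. It contains $F$. Write $h$ for the absolute logarithmic height. Amoroso and Dvornicich~\cite{AD00} proved that a nonzero element of $\bbQ^{\rm ab}$ which is not a root of unity has height at least $(\log5)/12$. So there is a largest integer $e$ such that $\ga=\eta^e$ for some $\eta\in\bbQ^{\rm ab}$. By maximality, $\eta$ is not an $\ell$th power in $\bbQ^{\rm ab}$ for any $\ell$. Kummer theory now shows that $X^j-\eta$ is irreducible over $\bbQ^{\rm ab}$ for every $j\ge1$.

Let $\ze_a$ denote a primitive $a$th root of unity. Fix a positive multiple $k_0$ of $em$ such that $\al,\eta\in\bbQ(\ze_{k_0})$. Whenever $k_0\mid b$ and $b\mid a$, define
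$$
L_{a,b}=\bbQ(\ze_a,\ga^{1/b}).
$$
If $p\equiv1\pmod{k_0}$ and $p\nmid t\Delta$, then $p$ splits completely in $F$, so $z(p)$ divides $p-1$. The {\em index} of such a prime is
$$
i(p)=(p-1)/z(p).
$$

\begin{lem}
\label{fields}
The fields $L_{a,b}$ have the following properties.
\begin{enumerate}
\item[(a)] The extension $L_{a,b}/\bbQ$ is Galois and is unramified at the primes not dividing $at$.
\item[(b)] We have $[L_{a,b}:\bbQ(\ze_a)]=b/e$.
\item[(c)] A prime $p\equiv1\pmod{k_0}$ with $p\nmid bt\Delta$ splits completely in $L_{b,b}$ if and only if $b\mid i(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Each conjugate of $\ga$ is $\ga$ or $\ga^{-1}$, and $L_{a,b}$ contains all the $b$th roots of both. The statement about ramification holds because $\ga$ is a unit at every prime not dividing $t$.

(b) We may take $\ga^{1/b}$ to be a root of $X^{b/e}-\eta$, which is irreducible over $\bbQ(\ze_a)$.

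(c) Both conditions force $p\equiv1\pmod b$. In that case the primes of $\bbQ(\ze_b)$ above $p$ have residue field $\bbF_p$, and both conditions say that $\ga$ is a $b$th power in this field.
\end{proof}

The Riemann hypothesis for Dedekind zeta functions~\cite[Theorem 1.1]{Liu26} enters only through the following form of the Chebotarev density theorem. The deduction is due to Lagarias and Odlyzko~\cite{LO77}; see also Serre~\cite[Section 2.4]{Ser81}.

\begin{thm}
\label{cheb}
Let $L/\bbQ$ be a Galois extension of degree $N$, and let $R$ be the product of the ramified primes. Let $\sigma$ be a central element of the Galois group. For $y\ge2$, the number of unramified $p\le y$ with Frobenius element $\sigma$ is
$$
\frac1N\int_2^y\frac{du}{\log u}+O\bigl(\sqrt y\,\log(NRy)\bigr),
$$
where the implied constant is absolute.
\end{thm}

Let $x$ be large, let $k$ be a positive multiple of $k_0$, and let $d$ be square-free. Define $N(k,d)$ to be the number of integers $n$ such that
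\begin{equation}
\label{conds}
x/2<n\le x,\qquad n\equiv c\ (\mathrm{mod}\ m),\qquad p=kn+1\text{ is prime},\qquad kd\mid i(p).
\end{equation}
To describe this number, put
$$
M_k=\frac{e}{mk\phi(k)}\int_{kx/2}^{kx}\frac{du}{\log u}.
$$
Also let $g_k$ be the multiplicative function on square-free integers given by
$$
g_k(\ell)=
\begin{cases}
1/\ell&\text{if $\ell\mid m$ and $\ell\mid c$,}\\
0&\text{if $\ell\mid m$ and $\ell\nmid c$,}\\
1/\ell^2&\text{if $\ell\nmid m$ and $\ell\mid k$,}\\
1/(\ell^2-\ell)&\text{if $\ell\nmid k$.}
\end{cases}
$$
These cases are mutually exclusive because $m\mid k$.

\begin{lem}
\label{Nkd}
Uniformly in $k$ and $d$, we have
$$
N(k,d)=M_k\,g_k(d)+O\bigl(\sqrt{kx}\,\log(kdx)\bigr).
$$
\end{lem}
\begin{proof}
The conditions in~\eqref{conds} imply that $d\mid n$. So if $\gcd(d,m)\nmid c$ then $N(k,d)=0$ and $g_k(d)=0$. We may therefore assume that $\gcd(d,m)\mid c$.

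Let $a=k\lcm(m,d)$. There is a unique class $r$ modulo $a$ with
$$
r\equiv1+ck\pmod{mk}\qquad\text{and}\qquad r\equiv1\pmod{kd}.
$$
It is invertible, since every prime factor of $a$ divides $kd$. By Lemma~\ref{fields} (b), the fields $L_{kd,kd}$ and $\bbQ(\ze_a)$ are linearly disjoint over $\bbQ(\ze_{kd})$. So their compositum $L_{a,kd}$ has exactly one automorphism $\sigma$ which fixes $L_{kd,kd}$ pointwise and sends $\ze_a$ to $\ze_a^r$. These two conditions are invariant under conjugation, and so $\sigma$ is central.

By Lemma~\ref{fields} (c), $N(k,d)$ counts the primes in the interval $(kx/2+1,\,kx+1]$ with Frobenius element $\sigma$. The degree of $L_{a,kd}$ is
$$
\frac{\phi(a)kd}{e}=\frac{mk\phi(k)}{e\,g_k(d)}.
$$
Theorem~\ref{cheb} and Lemma~\ref{fields} (a) finish the proof.
\end{proof}

We now remove the primes whose index is too divisible. Let $\cA(k,Y)$ be the set of $n$ which satisfy~\eqref{conds} with $d=1$, and for which $i(p)/k$ has no prime factor $\ell\le Y$.

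\begin{prop}
\label{AkY}
There is a constant $\delta>0$ with the following property. If $x$ is large, $k\le x$ is a positive multiple of $k_0$, and $m\le Y\le x$, then
$$
\#\cA(k,Y)\ge\frac{\delta x}{k\log x}-O\bigl(Y\sqrt{kx}\,\log x\bigr).
$$
\end{prop}
\begin{proof}
We use inclusion-exclusion for the primes dividing $m$, and a union bound for the other primes up to $Y$. Together with Lemma~\ref{Nkd}, this gives
\begin{align*}
\#\cA(k,Y)
&\ge\sum_{d|m}\mu(d)N(k,d)-\sum_{\substack{\ell\le Y\\ \ell\nmid m}}\ \sum_{d|m}\mu(d)N(k,d\ell)\\[5pt]
&=M_k\prod_{\ell|m}\bigl(1-g_k(\ell)\bigr)\Biggl(1-\sum_{\substack{\ell\le Y\\ \ell\nmid m}}g_k(\ell)\Biggr)+O\bigl(Y\sqrt{kx}\,\log x\bigr),
\end{align*}
where $d$ runs over square-free divisors. The product is at least $\phi(m)/m$. Since $m$ is even, the last sum is at most $\sum_{j\ge3}1/(j^2-j)=1/2$. Finally, $k\le x$ implies $M_k\ge x/(4mk\log x)$.
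\end{proof}

\section{Atoms with two primitive divisors}
\label{two}

We continue to assume that $m$ is even. In this section put
$$
K=(\log x)^{1/4}.
$$
Let $\cB_k$ be the set of $n$ which satisfy~\eqref{conds} with $d=1$ and have $i(p)=k$. For such an $n$ we have $z(p)=n$, so $kn+1$ is a primitive divisor of $P_n$. The treatment of the large primes in the next proof is Hooley's~\cite{Hoo67}.

\begin{lem}
\label{Bk}
If $x$ is large and $k\le K$ is a positive multiple of $k_0$, then
$$
\#\cB_k\ge\frac{\delta x}{2k\log x}.
$$
\end{lem}
\begin{proof}
Apply Proposition~\ref{AkY} with $Y=\sqrt x/(\log x)^3$. The main term is at least $\delta x/(\log x)^{5/4}$, while the error is $O(x/(\log x)^{15/8})$. So it suffices to show that only $o(x/(\log x)^{5/4})$ elements of $\cA(k,Y)$ lie outside $\cB_k$. For any such element, $i(p)/k=n/z(p)$ has a prime factor $\ell>Y$. There are two cases.

Suppose first that $\ell\le\sqrt x\log x$. Since $\ell\mid n$, we have $p\equiv1\pmod\ell$. By the Brun--Titchmarsh inequality, each $\ell$ accounts for $O(kx/(\ell\log x))$ primes $p\le kx+1$. By Mertens' theorem, the sum of $1/\ell$ over the present range is $O(\log\log x/\log x)$. So this case contributes $O(x\log\log x/(\log x)^{7/4})$.

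Now suppose that $\ell>\sqrt x\log x$. Then $z(p)\le Z$, where $Z=\lfloor\sqrt x/\log x\rfloor$. It follows that $p$ divides the nonzero integer $\{1\}\{2\}\cdots\{Z\}$. This integer has absolute value $\exp(O(Z^2))$, so it has $O(x/(\log x)^2)$ prime factors.
\end{proof}

{\em Proof (of Theorem~\ref{count}).}
Doubling $m$ if necessary, we may assume that it is even. Let $k<k'\le K$ be positive multiples of $k_0$, and put $D=kk'(k'-k)$. If $n\in\cB_k\cap\cB_{k'}$, then $kn+1$ and $k'n+1$ are both prime. Since $D\le\log x$, the upper bound sieve for two linear forms~\cite[Chapter 2]{HR74} gives
$$
\#(\cB_k\cap\cB_{k'})\ll\left(\frac{D}{\phi(D)}\right)^2\frac{x}{(\log x)^2}\ll\frac{x(\log\log x)^2}{(\log x)^2}.
$$
There are at most $K^2=(\log x)^{1/2}$ pairs $k,k'$. So, by Lemma~\ref{Bk},
$$
\#\bigcup_{\substack{k\le K\\ k_0|k}}\cB_k
\ \ge\ \frac{\delta x}{2\log x}\sum_{\substack{k\le K\\ k_0|k}}\frac1k-O\left(\frac{x(\log\log x)^2}{(\log x)^{3/2}}\right)
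\ \gg\ \frac{x\log\log x}{\log x}.
$$
Each $n$ in this union lies in the required residue class, and $P_n$ has a primitive divisor which is at most $Kx+1$. Since $n>x/2$, Theorem~\ref{stewart} (b) supplies a primitive divisor larger than $Kx+1$ once $x$ is large. Hence $\om_n\ge2$.
\hfill\qed

\section{Prime powers}
\label{powers}

For Theorem~\ref{average} we will take $k$ as large as a power of $x$. Stewart's bound is then too weak to provide a second prime, and $P_n$ could conceivably be a power of $kn+1$. To show that this is rare, we combine a gap between the divisors of $n$ with a linear form in logarithms. Arguments of this type go back to Stewart~\cite{Ste77}.

The first ingredient is a theorem of Saias~\cite{Sai97}.

\begin{thm}[Saias]
\label{saias}
For $2\le u\le x$, the number of $n\le x$ such that the ratio of any two consecutive divisors of $n$ is at most $u$ is $O(x\log u/\log x)$.
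\end{thm}

The second follows from the estimates of Matveev~\cite{Mat00} at the infinite places and of Yu~\cite{Yu07} at the finite ones. See~\cite[Section 3.2]{EG15} for a combined treatment.

\begin{thm}
\label{logs}
For each place $v$ of $F$ there is a constant $C$ with the following property. Let $\xi_1,\xi_2,\xi_3\in F^\times$, and let $b_1,b_2,b_3$ be integers of absolute value at most $B$, where $B\ge3$. If $\xi_1^{b_1}\xi_2^{b_2}\xi_3^{b_3}\ne1$, then
$$
\log\bigl|\xi_1^{b_1}\xi_2^{b_2}\xi_3^{b_3}-1\bigr|_v\ge-C\log B\prod_{j=1}^3\max\bigl(h(\xi_j),1\bigr).
$$
\end{thm}

Let $\cE(x)$ be the set of $n\le x$ such that $\om_n=1$ and the primitive divisor of $P_n$ is at most $x^2$.

\begin{prop}
\label{rare}
We have $\#\cE(x)=O(x\log\log x/\log x)$.
\end{prop}
\begin{proof}
Put $u=(\log x)^5$. We discard three sets of integers $n\le x$: those with $n\le\sqrt x$, those with more than $(\log x)^2$ divisors, and those counted in Theorem~\ref{saias}. The second set has size $O(x/\log x)$, because the divisor function has mean value $O(\log x)$. So $O(x\log\log x/\log x)$ integers are discarded in all. We will show that, for large $x$, no remaining $n$ belongs to $\cE(x)$.

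Suppose that one does. By the remark after Theorem~\ref{stewart}, we can write $P_n=bp^f$, where $0<|b|\le n$, $p\le x^2$, and $z(p)=n$. Since $|P_n|\le(|\al|+|\be|)^{\phi(n)}$, we have $f=O(x)$. Choose consecutive divisors $D<D'$ of $n$ with $D'>uD$, and split the product in~\eqref{atom} into
$$
\Xi=\prod_{\substack{d|n\\ d\le D}}(1-\ga^d)^{\mu(n/d)}
\qquad\text{and}\qquad
\Theta=\prod_{\substack{d|n\\ d\ge D'}}(1-\ga^d)^{\mu(n/d)}.
$$
Then
\begin{equation}
\label{Theta}
\Theta=(b/\Xi)\cdot p^f\cdot\be^{-\phi(n)}.
\end{equation}
Let $\fp$ be a prime of $F$ above $p$. As $z(p)=n$, the factor of $\Theta$ with $d=n$ is divisible by $\fp$, and all the other factors are units at $\fp$. So $\Theta\ne1$.

Since $\ga$ is not a root of unity, Kronecker's theorem and the product formula give a place $v$ of $F$ with $|\ga|_v<1$. This place does not depend on $n$. From the definition of $\Theta$ we get $|\Theta-1|_v=O(|\ga|_v^{D'})$. Hence, for large $x$,
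$$
-\log|\Theta-1|_v\gg D'>D(\log x)^5.
$$
On the other hand, $\Xi$ is a product of at most $(\log x)^2$ factors, each of height $O(D)$. So $h(b/\Xi)=O(D(\log x)^2)$. We also have $h(p)\le2\log x$ and $h(\be)=O(1)$, and the exponents in~\eqref{Theta} are $O(x)$. Theorem~\ref{logs} therefore gives
$$
-\log|\Theta-1|_v\ll D(\log x)^4.
$$
The last two estimates are incompatible when $x$ is large.
\end{proof}

\section{The mean value}
\label{mean}

For $n\le x$, let $r(n)$ be the number of primitive divisors of $P_n$ which are at most $x^2$. There are only about $x/\log x$ primes up to $x$. So most of the primes counted in the next result have a rank of apparition much smaller than themselves.

\begin{prop}
\label{many}
For all large $x$ we have
$$
\sum_{\substack{n\le x\\ \gcd(n,m)=1}}r(n)\gg x.
$$
\end{prop}
\begin{proof}
Doubling $m$ can only decrease the sum, so we may assume that $m$ is even. Take $c=1$ and $Y=x^{1/10}$, and let $k\le Y$ be a positive multiple of $k_0$. The error term in Proposition~\ref{AkY} is $O(x^{13/20}\log x)$, while the main term is at least $\delta x^{9/10}/\log x$. Thus
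\begin{equation}
\label{total}
\sum_{\substack{k\le Y\\ k_0|k}}\#\cA(k,Y)\ \ge\ \frac{\delta x}{2\log x}\sum_{\substack{k\le Y\\ k_0|k}}\frac1k\ \gg\ x.
\end{equation}

We claim that the primes $p=kn+1$ arising from the pairs $(k,n)$ counted in~\eqref{total} are distinct. Suppose the same $p$ arises from two multipliers $k<k'$. Then $\lcm(k,k')$ divides $i(p)$. The integer $\lcm(k,k')/k$ is greater than $1$ and divides $k'$, so it has a prime factor $\ell\le Y$. But then $\ell$ divides $i(p)/k$, contrary to the definition of $\cA(k,Y)$.

Each of these primes is at most $x^2$ and satisfies $z(p)\mid n$, where $n\le x$ and $n\equiv1\pmod m$. So $z(p)$ is at most $x$ and is coprime to $m$. It follows that $p$ is counted by the term $r(z(p))$ of the sum.
\end{proof}

{\em Proof (of Theorem~\ref{average}).}
By Theorem~\ref{stewart} there is an $n_0$, independent of $x$, such that $\om_n\ge1$ for $n\ge n_0$. Let $n_0\le n\le x$. If $n\notin\cE(x)$ then
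$$
\om_n\ge1+r(n)/2.
$$
This is clear when $r(n)=0$, and it follows from $\om_n\ge r(n)$ when $r(n)\ge2$. When $r(n)=1$, the definition of $\cE(x)$ gives $\om_n\ge2$.

If instead $n\in\cE(x)$, then $\om_n=r(n)=1$ and the displayed inequality fails only by $1/2$. The terms with $n<n_0$ contribute $O(1)$ to every sum involved. Summing over $n$, we obtain
$$
\sum_{\substack{n\le x\\ \gcd(n,m)=1}}\om_n\ \ge\ \frac{\phi(m)}{m}\,x+\frac12\sum_{\substack{n\le x\\ \gcd(n,m)=1}}r(n)-\frac12\,\#\cE(x)-O(1).
$$
The theorem now follows from Propositions~\ref{rare} and~\ref{many}.
\hfill\qed

\medskip

{\em Proof (of Corollary~\ref{either}).}
Suppose that $\om_n\le B$ for all $n$ coprime to $m$. Let $T(x)$ be the number of such $n\le x$ with $\om_n\ge2$. The sum in Theorem~\ref{average} is at most $\phi(m)x/m+BT(x)+O(1)$. So $T(x)\gg x/B$ for all large $x$.
\hfill\qed

\section{Comments and open problems}

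We close with three questions which our methods leave unanswered.

\medskip

{\bf (1) Positive density.} By Propositions~\ref{rare} and~\ref{many} and the Cauchy--Schwarz inequality, the first alternative in Corollary~\ref{either} would follow from the bound $\sum_{n\le x}r(n)^2=O(x)$. To prove such a bound, one must control how often two primes $kn+1$ and $k'n+1$ split completely in $L_{k,k}$ and $L_{k',k'}$, respectively, for the same $n$. Theorem~\ref{cheb} handles only one prime at a time. In Section~\ref{two} we simply dropped both splitting conditions, which is why the multipliers there had to be so small.

\medskip

{\bf (2) Residue classes.} Does Theorem~\ref{average} hold in each residue class, as Theorem~\ref{count} does? When $k$ is a power of $x$ our argument shows that $z(p)$ divides $n$, but not that it equals $n$. What is missing is a good bound for the number of $p$ such that $i(p)/k$ has a prime factor near $\sqrt x$.

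\medskip

{\bf (3) Prime indices.} If $\ell$ is prime then $P_\ell=\{\ell\}$. So, for $(s,t)=(3,-2)$, restricting to prime indices leads to the old question of whether infinitely many Mersenne numbers $2^\ell-1$ are composite. Our approach would require $\ell$ and $k\ell+1$ to be prime simultaneously, in addition to the splitting condition.

\end{document}
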